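\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[toc,page]{appendix}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\te}{\tilde{\epsilon}_n}
\newcommand{\qs}{\underline{q}^*}
\newcommand{\qn}{\underline{q}_n}

\title{Posterior Concentration Rates in Non Parametric Hidden Markov Models:
A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Vernet's general theorem on posterior
concentration rates for hidden Markov models with finitely many states and non
parametric emission distributions. A change of measure on the joint law of the
states and the observations replaces the whole analysis of the prediction filter.
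The same argument needs only the usual Kullback--Leibler condition on each emission
density, and it improves the rate from $\epsilon_n/\qn$ to $\epsilon_n/\sqrt{\qn}$,
where $\qn$ bounds the transition probabilities from below on the sieve.
\end{abstract}

\tableofcontents

\section{Introduction}

In a hidden Markov model (HMM), an unobserved Markov chain selects at each time the
distribution from which an observation is drawn. When the chain has finitely many
states and these emission distributions are modelled non parametrically, one wants
to know how fast a Bayesian procedure learns the law of a few consecutive
observations.

For independent data, \citet{GGV00} reduced this question to a prior mass condition
and an entropy condition, and \citet{GV07} extended the method to dependent data.
\citet{GR14} obtained rates for parametric HMMs of unknown order. In the non
parametric case, consistency is due to \citet{Ve15a} and rates to
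\citet[Theorem~3.1]{Ve15b}. The latter theorem is the subject of this paper.
\citet{MR24} build on it, under conditions of the same type, to study cut
posteriors.

We know of no proof of that theorem other than the original one. Most of it is spent
bounding the mean and the variance of the log-likelihood ratio of the observations.
This requires perturbation and forgetting estimates for the prediction filter,
followed by covariance bounds for a Markov chain whose state contains two filters.
The tests are imported from \citet{GR14}.

Our proof never estimates the likelihood of the observations. All we need from a
parameter $\theta$ near the true $\theta^*$ is an inequality of the form
\begin{equation}\label{eq:idea}
\E^{\theta^*}T\le o(1)+e^{Kn\te^2}\,\E^{\theta}T
\quad\text{for every statistic }0\le T\le1 .
\end{equation}
A statistic of the observations is also a statistic of the states and observations
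together, so we may prove \eqref{eq:idea} as if the states were visible. The
likelihood is then a product, and the inequalities of Markov and Chebyshev suffice.
We also build the test from scratch, out of a finite family of bounded functions and
the Azuma--Hoeffding inequality. No result about HMMs is used.

The ingredients have the following antecedents. The closest is \citet{DOR20}, who
compare the observed likelihood ratio with the complete-data one to prove posterior
consistency, without rates, in parametrized partially observed Markov models. For
the analogous bound on Kullback--Leibler divergences, see \citet{Do03}.
Inequality~\eqref{eq:idea} is a quantitative form of the remote contiguity of
\citet{Kl21}, and the way we combine it with a test is his. Testing HMMs through
averages over blocks comes from \citet{GR14}, and extracting test functions from an
$L_1$-net goes back to \citet{Ya85}. Our deviation bound is a simple case of known
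inequalities \citep{KR08,Pa15}, reproved here in a few lines. In particular, taking
blocks on the scale of the mixing time, which gains the square root, is the device
of \citet{Pa15}. Our contribution is to combine these ideas into a proof of the
rate theorem.

Section~\ref{se:model} describes the model. Section~\ref{se:general} states the
theorem and derives it from four lemmas, and Section~\ref{se:appl} records two
consequences. The lemmas are proved in Appendices~\ref{ap:KL}--\ref{ap:dev}.
Appendix~\ref{ap:ex}, which is not part of the proof, justifies our reading of one
of the original assumptions.

\section{The Bayesian model and notations}\label{se:model}

Integers $k,\ell\ge1$ and a $\sigma$-finite measure $\lambda$ on $\mathbb R^d$ are
fixed throughout. Let $\mathcal F$ be the set of probability densities with respect
to $\lambda$. Let $\Delta_k^k$ be the set of $k\times k$ transition matrices, with
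the norm $\|Q\|=\max_{i,j}|Q_{i,j}|$, and let $\Delta_k^k(q)$ consist of those whose
entries are all at least $q$. We write $y_{a:b}=(y_a,\dots,y_b)$.

A parameter is a pair $\theta=(Q,f)\in\Theta=\Delta_k^k\times\mathcal F^k$. Under
$P^\theta$, the states $X_{1:n}\in\{1,\dots,k\}^n$ and the observations $Y_{1:n}$
have joint density
\begin{equation}\label{eq:joint}
w^Q(x_{1:n})\prod_{t=1}^n f_{x_t}(y_t),
\qquad
w^Q(x_{1:n})=\mu^Q_{x_1}\prod_{t=2}^nQ_{x_{t-1},x_t},
\end{equation}
where $\mu^Q$ is a stationary distribution of $Q$. Summing over $x_{1:n}$ gives the
density $p_n^\theta$ of $Y_{1:n}$. The data come from $\theta^*=(Q^*,f^*)$, with
$Q^*\in\Delta_k^k(\qs)$ for some $\qs>0$.

The prior is $\Pi=\Pi_Q\otimes\Pi_f^{(k)}$, with the usual measurability
conventions. The posterior satisfies Bayes' formula
\begin{equation}\label{eq:bayes}
\Pi(U\mid y_{1:n})\int_\Theta p_n^\theta(y_{1:n})\,\Pi(d\theta)
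=\int_U p_n^\theta(y_{1:n})\,\Pi(d\theta).
\end{equation}
The loss, and the distance on $\mathcal F^k$, are
\[
D_\ell(\theta,\theta^*)=\|p_\ell^\theta-p_\ell^{\theta^*}\|_1,
\qquad
d(f,g)=\max_{i}\|f_i-g_i\|_1 .
\]
We denote by $N(\delta,\mathcal E,d)$ the least number of $d$-balls of radius
$\delta$ that cover $\mathcal E\subset\mathcal F^k$, and we put
$\langle h,v\rangle=\int hv\,d\lambda^{\otimes\ell}$. The symbol $\lesssim$ hides a
constant independent of $n$. Finally, define the Kullback--Leibler neighborhood
\[
\mathcal K(\epsilon)=\Big\{f\in\mathcal F^k:\
\int f_i^*\log\frac{f_i^*}{f_i}\,d\lambda\le4\epsilon^2,\
\int f_i^*\log^2\frac{f_i^*}{f_i}\,d\lambda\le\epsilon^2
\ \text{ for all } i\Big\}.
\]

\section{General Theorem}\label{se:general}

\subsection{Assumptions and statement}

Let $\epsilon_n\ge\te>0$ tend to $0$, with $n\te^2\to\infty$. Set $u_n=1$ if
$\te\gtrsim n^{-s}$ for some $s<1/2$, and $u_n=(\log n)^{3/2}$ otherwise. Here are
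the assumptions of \citet{Ve15b}.

\begin{itemize}
\item[(A)] For some $C_f>0$, there are sets $B_n\subset\mathcal F^k$ with
$\Pi_f^{(k)}(B_n)\gtrsim e^{-C_fn\te^2}$ and the following property. For each
$f\in B_n$ there are a set $S$ and
$\tilde f_1,\dots,\tilde f_k\in\mathcal F$ such that, for all $i,j$,
\begin{align}
\int f_i^*\log^2\frac{f_j^*}{f_j}\,d\lambda&\le\frac{\te^2}{u_n},&
\int_S\frac{(f_j^*-f_j)^2}{f_j^*}\,d\lambda&\le\frac{\te^2}{u_n},
\tag{A.1, A.2}\\
\int_{S^c}\tilde f_j\,d\lambda&\le\te^2,&
\int_{S^c}f_j^*\,d\lambda&\le\frac{\te^2}{u_n},
\tag{A.3, A.4}\\
\int_Sf_i^*\max_{j}\log\frac{\tilde f_j}{f_j}\,d\lambda&\le\te^2,&
\int_S\frac{(f_j^*-\tilde f_j)^2}{\tilde f_j}\,d\lambda&\le\te^2.
\tag{A.5, A.6}
\end{align}
\item[(B)] For some $C,C'>0$, there are sets $\mathcal F_n\subset\mathcal F^k$ with
\[
\Pi_f^{(k)}(\mathcal F_n^c)=o(e^{-Cn\te^2}),\qquad
N(\epsilon_n/12,\mathcal F_n,d)\lesssim e^{C'n\epsilon_n^2}.
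\]
\item[(C)] Let $C_K=4+\log(2k/\qs)+10^4k^2/(\qs)^5$. For some $C_Q>0$ with
$C_Q+C_f+C_K<C$,
\[
\Pi_Q\big(\|Q-Q^*\|\le\te/\sqrt{u_n}\big)\gtrsim e^{-C_Qn\te^2}.
\]
\item[(D)] For some $\qn\in(0,1/k]$, we have
$\Pi_Q\big(\Delta_k^k(\qn)^c\big)=o(e^{-Cn\te^2})$.
\end{itemize}

The original statement of (A) calls the $\tilde f_j$ ``functions''. They are treated
as probability densities in its proof, and they are densities in both of its
applications. This reading is needed, since the theorem is false for unnormalized
functions (Appendix~\ref{ap:ex}).

We shall use (A) only through the following weaker condition, in which neither $S$
nor $\tilde f$ appears.
\begin{itemize}
\item[(A$'$)] For some $C_f>0$, we have
$\Pi_f^{(k)}(\mathcal K(\te))\gtrsim e^{-C_fn\te^2}$.
\end{itemize}

\begin{theorem}\label{th:main}
Assume \textup{(A)} or \textup{(A$'$)}, together with \textup{(B)}, \textup{(C)} and
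\textup{(D)}. Then, for some constant $M>0$,
\[
\E^{\theta^*}\,\Pi\bigg(\theta:\ D_\ell(\theta,\theta^*)\ge
M\frac{\epsilon_n}{\sqrt{\qn}}\ \bigg|\ Y_{1:n}\bigg)\lesssim\frac1{n\te^2}.
\]
In particular, since $\qn\le1$, the posterior mass of
$\{\theta:D_\ell(\theta,\theta^*)\ge M\epsilon_n/\qn\}$ tends to $0$ in
$P^{\theta^*}$-probability.
\end{theorem}

The last assertion, under (A)--(D), is Theorem~3.1 of \citet{Ve15b}. The proof uses
nothing about $u_n$ and $C_K$ except that $u_n\ge1$ for $n\ge3$ and that
\[
K:=6+2k/\qs\le C_K .
\]
One may therefore replace $u_n$ by $1$ and $C_K$ by $K$ in the assumptions.

\subsection{Proof of Theorem \ref{th:main}}

The first lemma translates the original assumption. It involves one emission density
at a time.

\begin{lemma}\label{le:KL}
Under \textup{(A)}, $B_n\subset\mathcal K(\te)$ for $n\ge3$. Hence \textup{(A)}
implies \textup{(A$'$)} with the same $C_f$.
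\end{lemma}

The second is the change of measure announced in \eqref{eq:idea}.

\begin{lemma}\label{le:change}
Let $0<\epsilon\le\qs/2$, and let $\theta=(Q,f)$ satisfy $\|Q-Q^*\|\le\epsilon$ and
$f\in\mathcal K(\epsilon)$. For every statistic $T=T(Y_{1:n})$ with values in
$[0,1]$,
\[
\E^{\theta^*}T\le\frac{3}{\qs n\epsilon^2}+e^{Kn\epsilon^2}\,\E^\theta T .
\]
\end{lemma}

The last two provide the test. A finite family of bounded functions detects the
loss, and the mean of each of them can be estimated accurately.

\begin{lemma}\label{le:net}
Let $\mathcal E\subset\mathcal F^k$ and $\delta>0$. There is a family $\mathcal H$
of at most $5^{k^\ell+1}N(\delta,\mathcal E,d)$ measurable functions
$(\mathbb R^d)^\ell\to[-1,1]$ such that, for every
$\theta\in\Delta_k^k\times\mathcal E$, some $h\in\mathcal H$ satisfies
\[
\langle h,p_\ell^\theta-p_\ell^{\theta^*}\rangle
\ge\tfrac12\big(D_\ell(\theta,\theta^*)-3\ell\delta\big).
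\]
\end{lemma}

\begin{lemma}\label{le:dev}
Let $0<q\le1/k$ and $nq\ge3\ell$. Put $s=\ell+\lceil1/q\rceil$ and
$m=\lfloor n/s\rfloor$. For measurable $h:(\mathbb R^d)^\ell\to[-1,1]$, let
$\hat h=m^{-1}\sum_{j=1}^mh(Y_{js-\ell+1:js})$. Then, for all
$\theta\in\Delta_k^k(q)\times\mathcal F^k$ and $z>0$,
\[
P^\theta\big(\hat h\ge\langle h,p_\ell^\theta\rangle+z\big)
\le\exp\Big(-\frac{nqz^2}{432\,\ell}\Big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemma~\ref{le:KL}, we may assume (A$'$). Take $n$ so large that $\te\le\qs/2$ and
$n\epsilon_n^2\ge3\ell$. Put
\[
q=\qs\,\qn,\qquad r=\epsilon_n/\sqrt q,\qquad a=\sqrt{432\,\ell\,(C+C')},
\]
and $U=\{\theta:D_\ell(\theta,\theta^*)\ge(4a+3\ell)r\}$. This is the set in the
theorem, with $M=(4a+3\ell)/\sqrt{\qs}$. If $r>1$, then $U$ is empty because
$D_\ell\le2$. So suppose that $r\le1$. Then $nq\ge n\epsilon_n^2\ge3\ell$, and
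Lemma~\ref{le:dev} applies both to $\theta^*$ and to every $\theta$ in the sieve
$\Theta_n=\Delta_k^k(\qn)\times\mathcal F_n$. For $z=ar$, its bound equals
$e^{-(C+C')n\epsilon_n^2}$.

\medskip\noindent\emph{The test.}
Take $\mathcal H$ from Lemma~\ref{le:net}, with $\mathcal E=\mathcal F_n$ and
$\delta=\epsilon_n/12\le r$, and consider the event
\[
\Omega=\big\{\hat h<\langle h,p_\ell^{\theta^*}\rangle+ar
\ \text{ for all }h\in\mathcal H\big\}.
\]
A union bound and (B) give $P^{\theta^*}(\Omega^c)\lesssim e^{-Cn\epsilon_n^2}$. If
$\theta\in U\cap\Theta_n$, some $h\in\mathcal H$ has
$\langle h,p_\ell^\theta-p_\ell^{\theta^*}\rangle\ge2ar$, so that
$\hat h<\langle h,p_\ell^\theta\rangle-ar$ on $\Omega$. Lemma~\ref{le:dev} for $-h$
gives $P^\theta(\Omega)\le e^{-Cn\epsilon_n^2}$. Hence, by (B) and (D),
\begin{equation}\label{eq:test}
\int_UP^\theta(\Omega)\,\Pi(d\theta)\le e^{-Cn\epsilon_n^2}+\Pi(\Theta_n^c)
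\lesssim e^{-Cn\te^2}.
\end{equation}

\medskip\noindent\emph{The change of measure.}
Let $T=\mathbf 1_\Omega\,\Pi(U\mid Y_{1:n})$. Integrating \eqref{eq:bayes} over
$\Omega$ shows that $\int_\Theta\E^\theta T\,\Pi(d\theta)$ is the left side of
\eqref{eq:test}. By (A$'$) and (C), the set
$\mathcal B=\{Q:\|Q-Q^*\|\le\te\}\times\mathcal K(\te)$ satisfies
$\Pi(\mathcal B)\gtrsim e^{-(C_Q+C_f)n\te^2}$. Averaging Lemma~\ref{le:change} over
$\theta\in\mathcal B$ with respect to $\Pi$ gives
\[
\E^{\theta^*}T
\le\frac3{\qs n\te^2}
+\frac{e^{Kn\te^2}}{\Pi(\mathcal B)}\int_\Theta\E^\theta T\,\Pi(d\theta)
\lesssim\frac1{n\te^2}+e^{-(C-C_Q-C_f-K)n\te^2}.
\]
By (C), $C-C_Q-C_f-K>0$. The theorem follows, since
$\E^{\theta^*}\Pi(U\mid Y_{1:n})\le\E^{\theta^*}T+P^{\theta^*}(\Omega^c)$.
\end{proof}

\section{Applications}\label{se:appl}

\subsection{Independent priors on the emission densities}

Conditions (A.1) and (A.5) integrate a log-ratio for state $j$ against the true
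density of another state $i$. To verify such conditions, \citet{Ve15b} relates the
tails of the different $f_i^*$ through her Assumptions (I) and (T2).
Condition (A$'$) has no cross terms, and $\mathcal K(\te)$ is a product set. If
$\Pi_f^{(k)}=(\Pi_f)^{\otimes k}$, then (A$'$) holds as soon as $\Pi_f$ satisfies, at
each $f_i^*$ separately and at rate $\te$, the prior mass condition of
\citet{GGV00} for independent observations.

\subsection{Priors on transition matrices with exponential tails}

The gain in the rate matters when $\Pi_Q$ charges matrices with small entries.

\begin{corollary}
Assume \textup{(A$'$)}, \textup{(B)} and \textup{(C)}. Suppose that, for some
$\alpha>0$, $\Pi_Q(\Delta_k^k(q)^c)=O(e^{-\alpha/q})$ as $q\to0$. Then the posterior
concentrates for $D_\ell$ at rate $\sqrt n\,\te\,\epsilon_n$.
\end{corollary}

\begin{proof}
For large $n$, take $\qn=\alpha/(2Cn\te^2)$ in (D) and apply Theorem~\ref{th:main}.
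\end{proof}

For instance, suppose that $\te$ and $\epsilon_n$ equal $n^{-\beta/(2\beta+1)}$ up to
logarithmic factors, as for $\beta$-H\"older densities. Up to such factors, the rate
is $n^{-(\beta-1/2)/(2\beta+1)}$, compared with $n^{-(\beta-1)/(2\beta+1)}$ in the
first case of \citet[Corollary~4.4]{Ve15b}.

\begin{appendices}

\section{Proof of Lemma \ref{le:KL}: reduction to the usual prior mass condition}
\label{ap:KL}

Fix $f\in B_n$ and a state $i$. The second inequality defining $\mathcal K(\te)$
follows from (A.1) with $j=i$. For the first, write, omitting $d\lambda$,
\[
\int f_i^*\log\frac{f_i^*}{f_i}
=\int_{S^c}f_i^*\log\frac{f_i^*}{f_i}
+\int_Sf_i^*\log\frac{\tilde f_i}{f_i}
+\int_Sf_i^*\log\frac{f_i^*}{\tilde f_i}.
\]
The first term is at most $\te^2$ by the Cauchy--Schwarz inequality, (A.1) and
(A.4). The second is at most $\te^2$ by (A.5). Since $\log x\le x-1$, the third is
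at most
\[
\int_S\frac{(f_i^*-\tilde f_i)^2}{\tilde f_i}+\int_S(f_i^*-\tilde f_i)
\le\te^2+1-\int_S\tilde f_i=\te^2+\int_{S^c}\tilde f_i\le2\te^2,
\]
by (A.6) and (A.3).\qed

\section{Proof of Lemma \ref{le:change}: change of measure}\label{ap:change}

By \eqref{eq:joint}, the joint density of $(X_{1:n},Y_{1:n})$ under $\theta^*$
divided by that under $\theta$ is, $P^{\theta^*}$-almost surely, $We^Z$, where
\[
W=\frac{w^{Q^*}(X_{1:n})}{w^Q(X_{1:n})},\qquad
Z=\sum_{t=1}^n\log\frac{f^*_{X_t}(Y_t)}{f_{X_t}(Y_t)}.
\]
Splitting according to whether this ratio exceeds $e^{Kn\epsilon^2}$, we get
\begin{equation}\label{eq:split}
\E^{\theta^*}T\le P^{\theta^*}\big(We^Z>e^{Kn\epsilon^2}\big)
+e^{Kn\epsilon^2}\,\E^\theta T .
\end{equation}

The entries of $Q$ are at least $\qs/2$, hence so are those of $\mu^Q=\mu^QQ$.
Therefore $\sum_j(\mu_j^{Q^*})^2/\mu_j^Q\le2/\qs$ and, for every $i$,
\[
\sum_j\frac{(Q^*_{i,j})^2}{Q_{i,j}}
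=1+\sum_j\frac{(Q^*_{i,j}-Q_{i,j})^2}{Q_{i,j}}\le e^{2k\epsilon^2/\qs}.
\]
Summing over $x_n,x_{n-1},\dots,x_1$ in turn gives
\[
\E^{\theta^*}W=\sum_{x_{1:n}}\frac{w^{Q^*}(x_{1:n})^2}{w^Q(x_{1:n})}
\le\frac2{\qs}\,e^{(K-6)n\epsilon^2}.
\]
By Markov's inequality,
\[
P^{\theta^*}\big(W>e^{(K-5)n\epsilon^2}\big)\le\frac{2}{\qs}\,e^{-n\epsilon^2}
\le\frac2{\qs n\epsilon^2}.
\]

Given $X_{1:n}$, the terms of $Z$ are independent. Since $f\in\mathcal K(\epsilon)$,
each has conditional mean at most $4\epsilon^2$ and conditional variance at most
$\epsilon^2$. Chebyshev's inequality, applied conditionally on $X_{1:n}$, gives
\[
P^{\theta^*}(Z>5n\epsilon^2)\le\frac1{n\epsilon^2}.
\]
So the probability in \eqref{eq:split} is at most $3/(\qs n\epsilon^2)$.\qed

\section{Proof of Lemma \ref{le:net}: choice of the test functions}\label{ap:net}

Cover $\mathcal E$ by $N(\delta,\mathcal E,d)$ balls of radius $\delta$. For each
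center $g\in\mathcal F^k$, let $V_g\subset L_1(\lambda^{\otimes\ell})$ be the span of
$p_\ell^{\theta^*}$ and the $k^\ell$ products
$g_{x_1}\otimes\dots\otimes g_{x_\ell}$. In the unit sphere of $V_g$, choose a
maximal set of points at mutual distances greater than $1/2$. It has at most
$5^{\dim V_g}\le5^{k^\ell+1}$ points, because the balls of radius $1/4$ around them
are disjoint and lie in a ball of radius $5/4$. Let $\mathcal H$ consist of the
functions $\operatorname{sign}u$, for all centers $g$ and all chosen points $u$.

A unit vector $v\in V_g$ is within $1/2$ of some chosen $u$, and then
$\langle\operatorname{sign}u,v\rangle\ge\|u\|_1-\|u-v\|_1\ge1/2$. By scaling, for
every $v\in V_g$ some $h\in\mathcal H$ has $\langle h,v\rangle\ge\|v\|_1/2$.

Now let $\theta=(Q,f)$ with $f\in\mathcal E$, and pick a center $g$ with
$d(f,g)\le\delta$. Replacing the $\ell$ emission factors one at a time shows that
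$\|p_\ell^\theta-p_\ell^{(Q,g)}\|_1\le\ell\delta$. Whatever $Q$ is,
$v=p_\ell^{(Q,g)}-p_\ell^{\theta^*}$ belongs to $V_g$. For the corresponding $h$,
\[
\langle h,p_\ell^\theta-p_\ell^{\theta^*}\rangle
\ge\tfrac12\|v\|_1-\ell\delta
\ge\tfrac12\big(D_\ell(\theta,\theta^*)-\ell\delta\big)-\ell\delta,
\]
as required.\qed

\section{Proof of Lemma \ref{le:dev}: deviations of block averages}\label{ap:dev}

We use the Azuma--Hoeffding inequality \citep{Az67}: martingale differences
$\xi_1,\dots,\xi_m$ with $|\xi_i|\le b$ satisfy
$P(\sum_i\xi_i\ge mz)\le\exp(-mz^2/(2b^2))$ for $z>0$.

If the entries of a row vector $\nu$ sum to zero, then
$(\nu Q)_j=\sum_i\nu_i(Q_{i,j}-q)$, so $\|\nu Q\|_1\le(1-kq)\|\nu\|_1$. Hence every
row of $Q^t$ is within $2e^{-qt}$ of $\mu^Q$ for the norm $\|\cdot\|_1$.

Let $H_j=h(Y_{js-\ell+1:js})-\langle h,p_\ell^\theta\rangle$ and
$\mathcal G_i=\sigma(X_{1:is},Y_{1:is})$, with $\mathcal G_0$ trivial. For
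$j>i\ge1$, the block defining $H_j$ starts $t=(j-i)s-\ell+1\ge(j-i)/q$ steps after
time $is$. The Markov property and $|h|\le1$ give
\[
\big|\E^\theta(H_j\mid\mathcal G_i)\big|\le2e^{-qt}\le2\cdot2^{-(j-i)}.
\]
The bound $2\cdot2^{-(j-i)}$ also holds for $j=i$, as $|H_i|\le2$, and for $i=0$, as
$\E^\theta H_j=0$ by stationarity. The martingale differences
\[
\xi_i=\sum_{j=i}^m\Big(\E^\theta(H_j\mid\mathcal G_i)
-\E^\theta(H_j\mid\mathcal G_{i-1})\Big),\qquad1\le i\le m,
\]
therefore satisfy $|\xi_i|\le4+2=6$. Their sum is
$\sum_jH_j=m(\hat h-\langle h,p_\ell^\theta\rangle)$, so the probability in the lemma
is at most $e^{-mz^2/72}$. Finally, $s\le3\ell/q\le n$ gives
$m\ge n/(2s)\ge nq/(6\ell)$.\qed

\section{The normalization in Assumption (A)}\label{ap:ex}

We show that the original conclusion can fail if the $\tilde f_j$ are arbitrary
nonnegative functions. Take $k=\ell=1$, the counting measure on $\{1,2,3\}$,
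$f^*=(\frac12,\frac12,0)$, $\epsilon_n=\te=n^{-1/4}$ and $\qn=1$. For $j\ge2$, give
prior masses proportional to $e^{-j^2}$ and $e^{-j^3}$, respectively, to
\[
a_j=\Big(\frac{j-1}{2j},\frac{j-1}{2j},\frac1j\Big)
\quad\text{and}\quad
b_j=\Big(\frac{j+1}{2j},\frac{j-1}{2j},0\Big).
\]
With $j=\lceil2n^{1/4}\rceil$, all the inequalities in (A) hold for $B_n=\{a_j\}$,
$C_f=9$, $S=\{1,2\}$ and the unnormalized function $\tilde f=a_j\mathbf 1_S$.
Assumptions (B)--(D) hold with $\mathcal F_n=\mathcal F$ and $C$ large.

Fix $M>0$, and weight each atom by its prior mass times its likelihood ratio with
respect to $f^*$. Almost surely, the $a_j$ have total weight
$\lesssim\sum_je^{-j^2-n/j}\lesssim e^{-n^{2/3}}$. The $b_j$ with
$\|b_j-f^*\|_1=1/j\le M\epsilon_n$ have expected total weight
$\lesssim e^{-n^{3/4}/M^3}$. For $j=\lceil n^{1/5}\rceil$, however, the
log-likelihood ratio of $b_j$ has mean and variance $O(n/j^2)$, so this atom has
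weight $\exp(-O_P(n^{3/5}))$. Hence the posterior mass of the ball of radius
$M\epsilon_n$ around $f^*$ tends to $0$ in probability, for every $M$.

\end{appendices}

\end{document}
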